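\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb R}
\def\bfv{\mathbf v}
\def\bfw{\mathbf w}
\def\ve{\varepsilon}
\def\D{\mathsf D}
\def\RR{\mathcal R}
\def\VV{\mathcal V}
\def\FF{\mathcal F}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\la{\big\langle}
\def\ra{\big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf Singular surfaces in pressureless flows with generic smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study pressureless flows in dimension $n\ge3$. For analytic data in three dimensions, Chen, El-Katri and Huang continued the flow past its first singularity as a solution containing a singular surface. We remove the analyticity assumption for an open dense set of $C^\infty$ data. The flow continues as a weak solution which is smooth outside a smooth hypersurface, concentrates positive mass on it, and satisfies the entropy inequality for every convex function of the velocity. On the hypersurface, the density and the tangential velocity are bounded measurable functions. This continuation is not unique, even for analytic data: uncountably many different hypersurfaces occur. Genericity cannot be dropped, since some smooth data with a nondegenerate first singularity admit no solution of this form.

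\section{Introduction}

This paper concerns the Cauchy problem for a pressureless gas in $\R^n$, $n\ge3$:
\begin{equation}\label{SP}
\partial_t\rho+\dv(\rho\bfv)=0,\qquad \partial_t(\rho\bfv)+\dv(\rho\bfv\otimes\bfv)=0,\qquad (\rho,\bfv)|_{t=0}=(\bar\rho,\bfw).
\end{equation}
Until $I+tD\bfw$ becomes singular, particles move freely and
\begin{equation}\label{char}
\bfv(t,x+t\bfw(x))=\bfw(x),\qquad \rho(t,x+t\bfw(x))=\frac{\bar\rho(x)}{\det(I+tD\bfw(x))}.
\end{equation}
Afterwards $\rho(t)$ must be allowed to be a nonnegative measure. We call $(\rho,\bfv)$, with $\bfv$ bounded, an {\it entropy solution} on $[0,T[$ if
\begin{equation}\label{ent}
\int_0^T\!\!\int S(\bfv)\,(\varphi_t+\bfv\cdot\nabla\varphi)\,d\rho(t)\,dt+\int S(\bfw)\,\varphi(0,\cdot)\,\bar\rho\,dx\ \ge\ 0
\end{equation}
for every convex $S:\R^n\to\R$ and every $0\le\varphi\in C_c^\infty([0,T[\times\R^n)$. It is enough to consider smooth $S$. Affine functions $S$ give \eqref{SP}, and $S=|\bfv|^2$ gives the local energy inequality.

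The system describes sticky particles and arises in Zeldovich's theory of cosmic structures \cite{Z}. For the one-dimensional theory and for entropy conditions we refer to \cite{Bou,BG,ERS,HW}. In several dimensions, sticky solutions with rough data can fail to exist or to be unique \cite{BN}. For smooth data one expects mass to collect on hypersurfaces, whose equations of motion were studied in \cite{Ry,BCH}. These equations are not hyperbolic. Bressan, Chen and Huang \cite[Section 3]{BCH} pointed out that a singular curve with non-analytic data might disintegrate at once. For analytic data they constructed the curve that emerges from a generic singularity in the plane \cite{BCH2}. The work closest to ours is that of Chen, El-Katri and Huang \cite[Theorem 5.1]{CEH}, who constructed the emerging surface in $\R^3$. They assume that the data are analytic, that $D\bfw$ has three distinct real eigenvalues, and that the smallest one has a nondegenerate negative minimum.

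Our aim is to construct the singular hypersurface for generic smooth data. Let $\mathcal X$ be the set of smooth pairs $(\bar\rho,\bfw)$, bounded together with all derivatives, such that $\bar\rho>0$ and $D\bfw(x)\to0$ as $|x|\to\infty$. It carries the topology of uniform convergence of each derivative. We use the following assumptions.
\begin{itemize}
\item[\bf(A1)] There is a first time $t_0$ at which $\det(I+tD\bfw)$ vanishes. At that time it vanishes at a single point $x_0$, and $-1/t_0$ is an algebraically simple eigenvalue of $D\bfw(x_0)$.
\item[\bf(A2)] The eigenvalue $\lambda(x)$ of $D\bfw(x)$ with $\lambda(x_0)=-1/t_0$ has positive definite Hessian at $x_0$.
\end{itemize}
The other eigenvalues may be complex or multiple. A third assumption {\bf(A3)}, stated in Section 4, is a nondegeneracy condition on finitely many derivatives of the data at $x_0$. Our results, valid in every dimension $n\ge3$, are as follows.
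\begin{itemize}\it
\item The data satisfying {\rm(A1)--(A3)} form an open dense subset of $\mathcal X$ (Theorem \ref{t:gen}).
\item For all such data the flow extends beyond $t_0$ as an entropy solution which is smooth outside a smooth hypersurface. Gas enters this hypersurface from both sides, and positive mass is concentrated on it (Theorem \ref{t:main}). Uncountably many different hypersurfaces occur for the same data (Corollary \ref{c:non}).
\item For some data satisfying {\rm(A1)--(A2)}, no solution of this form exists (Theorem \ref{t:no}).
\end{itemize}
In one respect the conclusion is weaker than in \cite{CEH}. On the hypersurface itself, the density and the tangential velocity are only bounded and measurable, although near its boundary they follow the classical expansion to any prescribed order. We do not construct particle paths inside the hypersurface. We also do not treat $n=2$.

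The proof fixes the hypersurface first. We place on it a kinetic distribution of tangential velocities which dissipates every convex entropy, using a controllability Gramian \cite{SM}. We then make the distribution single-valued by convex integration, in the Baire category form of De Lellis and Sz\'ekelyhidi \cite{DS}. Convex integration has been used for other ill-posed interfaces in \cite{CCF,MS}, where the interface is replaced by a mixing zone of positive volume. The nonuniqueness results \cite{BKM,CKMS} for gases with pressure also use oscillations in open regions. Here all oscillations stay inside the hypersurface, and infinitely many entropy inequalities must be preserved. A related use of laminates, to prescribe defects in the chain rule, appears in \cite{CGSW}.

Section 2 treats the first singularity. Section 3 derives the balance laws on a singular hypersurface, and Section 4 solves them to infinite order at its boundary. Section 5 contains the construction and Section 6 the counterexample. A lemma on a linear system is proved in the Appendix.

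\section{Generic formation of the first singularity}

Set $d=n-1$ and write $y=(y',y_n)$ and $z=(t,y')\in\R^n$. From now on $\nabla$, $\dv$ and $D^2$ act on $z$ when applied to functions of $z$, and $\nabla'$ acts on $y'$. For $u\in\R^d$ we put $\hat u=(1,u)$.

Suppose that $(t_0,x_0)$ is a point of first blow-up and that the eigenvalue $-1/t_0$ is simple. After a translation, a Galilean transformation and a linear change of the space variables, we have
\[
x_0=0,\qquad \bfw(0)=0,\qquad D\bfw(0)=\diag(M_0,-1/t_0),\qquad \det(I+t_0M_0)>0 .
\]
We call such coordinates adapted, and set $z_0=(t_0,0)$. For $t$ near $t_0$, the map $x\mapsto(y',p)=(x'+t\bfw'(x),w_n(x))$ is an orientation reversing local diffeomorphism. The free flow is therefore described near $(z_0,0)$ by smooth functions $Y,V,\varrho$ of $(z,p)$, defined by
\[
x_n+tw_n=Y,\qquad \bfw=(V,p),\qquad \bar\rho\,dx=\varrho\,dy'dp .
\]
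They satisfy
\begin{equation}\label{free}
\hat V\cdot\nabla V=0,\qquad \hat V\cdot\nabla Y=p,\qquad \dv(\varrho\hat V)=0 .
\end{equation}
Comparing Jacobians, and differentiating \eqref{free} in $p$, we find
\begin{equation}\label{Yp}
Y_p=-(1+t\lambda)\,\pi,\qquad \hat V\cdot\nabla Y_p=1-V_p\cdot\nabla'Y,
\end{equation}
where $\pi(z,p)>0$ is smooth. Under (A1)--(A2), at $(z_0,0)$ one has
\begin{equation}\label{jet}
Y=Y_p=Y_{pp}=0,\qquad \nabla'Y=\nabla'Y_p=V=V_p=0,\qquad Y_{ppp}<0,\qquad\varrho>0,
\end{equation}
and the Hessian of $Y_p$ in $(y',p)$ is negative definite. Following particles back to $t=0$, a small compactly supported change of $(Y,V,\varrho)$ at one time gives a small compactly supported change of the data.

\begin{lemma}\label{l:gen}
The data satisfying {\rm(A1)--(A2)} are open and dense in $\mathcal X$.
\end{lemma}

\begin{proof}
Openness follows from the implicit function theorem and the decay of $D\bfw$. For density we use transversality, as in \cite{BCH,CEH}.

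{\bf 1.} A small perturbation makes $D\bfw=\diag(0,\dots,0,-\ve)$ at some distant point. All nearby data then have a first blow-up, before a fixed time and inside a fixed ball. Add a compactly supported field equal to $Lx$ on this ball. By the transversality theorem \cite{GG}, for almost every small matrix $L$ the map $(\lambda,x)\mapsto D\bfw(x)-\lambda I$ becomes transversal there to each manifold of matrices of constant rank.

At a point of first blow-up, the coordinate $\lambda$ attains its minimum on $\{\det(D\bfw-\lambda I)=0\}$. Let $r$ be the corank at this point. The determinant is a nonvanishing multiple of $\det\Phi$, where $\Phi$ is an $r\times r$ Schur complement. By transversality the entries of $\Phi$ can be completed to coordinates centered at the point. If $r\ge2$, every coordinate axis lies in $\{\det\Phi=0\}$, which gives the contradiction $d\lambda=0$. So $r=1$, and the zero set is a regular level set on which $\lambda$ has a critical point. Hence $\partial_\lambda\det(D\bfw-\lambda I)\ne0$, and the eigenvalue is simple.

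{\bf 2.} Use adapted coordinates at one such point, and let $t_1=(1-\ve)t_0$. Then $1+t_1\lambda\ge\ve$, with equality at the origin. Let $\chi(y',p)$ be a radial nonincreasing cutoff with small support, equal to $1$ near $0$. At time $t_1$, add to $Y$ the function
\[
\ve\,\chi(y',p)\int_0^p\pi(t_1,y',q)\,(1-|y'|^2-q^2)\,dq .
\]
Since $p\chi_p\le0$, the new function satisfies $Y_p\le-\ve\pi\,[1-\chi\,(1-|y'|^2-p^2)]$, with equality at the origin. By \eqref{Yp}, $Y_p$ increases along particle paths near $(z_0,0)$, so no earlier singularity is created. The new data satisfy (A1)--(A2) with $t_1$ in place of $t_0$, and converge to the old data as $\ve\to0$.
\end{proof}

\section{Balance laws on a singular hypersurface}

Assume (A1)--(A2). The equation $Y_{pp}(z,p)=0$ defines $p=p_*(z)$, and a subscript $*$ denotes evaluation there. Set
\[
a=(Y_p)_*,\qquad \beta=\hat V_*\cdot\nabla a=1-(V_p\cdot\nabla'Y)_*,\qquad \D=a\beta^{-1}\hat V_*\cdot\nabla .
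\]
Then $a(z_0)=0$, $\nabla a(z_0)=(1,0)$ and $\beta(z_0)=1$. Since $a$ is the maximum of $Y_p$ over $p$, the set $\Sigma=\{a=0\}$ is a graph $t=\tau(y')$, where $\tau$ has a nondegenerate minimum $t_0$ at $0$. We work in
\[
\RR=\{z:\ a(z)>0,\ t<t_0+\delta\},
\]
and decrease $\delta$ when needed. A function is {\it flat} if it vanishes to infinite order on $\Sigma$.

Taylor's formula gives $Y(z,p_*+q)=Y_*+aq-\omega(z,q)q^3$ with $\omega>0$. A hypersurface $y_n=h(z)$ over $\RR$ which is reached by two different streams must thus satisfy $|h-Y_*|\le Ca^{3/2}$. If $h$ is smooth up to $\Sigma$, this forces
\begin{equation}\label{h}
h=Y_*+a^2k,\qquad k\ \hbox{smooth near }z_0 .
\end{equation}
Fix such a function. For $t>t_0$ the set $\Gamma^t=\{y:\ y_n=h(t,y'),\ a(t,y')\ge0\}$ is a smooth closed $d$-dimensional disc.

Let $p^-<p^+$ be the extreme roots of $Y(z,p)=h(z)$. Superscripts $\pm$ denote evaluation at these roots, and $\bfv^\pm=(V^\pm,p^\pm)$. The speeds of approach and the incoming mass fluxes are
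\[
c^\pm=\pm(p^\pm-\hat V^\pm\cdot\nabla h),\qquad j^\pm=\frac{\varrho^\pm c^\pm}{-Y_p^\pm}=\pm\varrho^\pm\hat V^\pm\cdot\nabla p^\pm .
\]
The last identity follows by differentiating $Y(z,p^\pm)=h$ along $\hat V^\pm$. Define
\begin{gather*}
J=j^++j^-,\qquad F=j^+\hat V^++j^-\hat V^-,\qquad G=j^+c^+-j^-c^-,\\
\bar u=\frac{c^-V^++c^+V^-}{c^++c^-},\qquad \vartheta=\frac{V^+-V^-}{c^++c^-},\qquad Q_0=\omega(z,0)^{-1/2},\qquad \bar m=2\varrho_*Q_0\sqrt a .
\end{gather*}
In Sections 3 and 4, the symbol $\bullet$ stands for smooth functions of $z$ determined by the data.

\begin{lemma}\label{l:flux}
In $\RR$ one has $c^\pm\asymp\sqrt a$ and $j^\pm\asymp1/\sqrt a$. Moreover,
\begin{equation}\label{flux}
\begin{gathered}
J=\frac{\bar m\beta}{2a}\bigl(1+O(a)\bigr),\qquad G=-\bar m\beta^2\bigl(\D k+\tfrac74k+\bullet+O(a)\bigr),\\
\sum_\pm j^\pm(V^\pm-V_*)=\bar m\bigl(\bullet\,\D k+\bullet\,k+\bullet+O(a)\bigr),
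\end{gathered}
\end{equation}
where $O(a)$ is $a$ times a smooth function of $(z,k,a\nabla k)$. Also $\bar u$ and $\vartheta$ are smooth functions of $(z,k,a\nabla k)$, and $\bar u=V_*$ on $\Sigma$.
\end{lemma}

\begin{proof}
Put $\ve=\pm\sqrt a$ and $p^\pm=p_*+\ve Q$. Then $Q-\omega(z,\ve Q)Q^3=\ve k$. By the implicit function theorem, $Q$ is a smooth function of $(z,\ve,k)$ and $Q=Q_0-\ve(k/2+\bullet)+O(\ve^2)$. Next,
\[
\nabla h=(\nabla Y)_*+a\,(\nabla p_*+2k\nabla a+a\nabla k),
\]
and the function $p\mapsto p-\hat V\cdot(\nabla Y)_*$ vanishes at $p_*$ with derivative $\beta$. It follows that
\begin{align*}
c^\pm&=\sqrt a\,\beta\bigl[Q_0-\ve(\D k+\tfrac52k+\bullet)+O(\ve^2)\bigr],\\
-Y_p^\pm&=2a\,Q_0^{-1}\bigl[Q_0-\ve(\tfrac32k+\bullet)+O(\ve^2)\bigr],\\
j^\pm&=\frac{\varrho_*\beta}{2\sqrt a}\bigl[Q_0-\ve(\D k+k+\bullet)+O(\ve^2)\bigr],\\
V^\pm-V_*&=\ve\bigl[Q_0(V_p)_*+\ve(\bullet\,k+\bullet)+O(\ve^2)\bigr].
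\end{align*}
Each bracket is a smooth function of $(z,\ve,k,a\nabla k)$, the same for both signs. Now take even and odd parts in $\ve$, and recall that a smooth even function of $\ve$ is a smooth function of $\ve^2$ \cite{W}.
\end{proof}

We call a particle {\it absorbed} if $a\ge0$ and $p^-\le p\le p^+$. Let $m,u$ be Borel functions on $\RR$, with $0\le m\le C\sqrt a$ and $u\in\R^d$ bounded. Define $(\rho,\bfv)$ as follows. The particles which are not absorbed move freely, and $\Gamma^t$ carries the mass $m\,dy'$ with velocity
\[
\bfv(z,u)=(u,\ \hat u\cdot\nabla h).
\]
If this pair satisfies \eqref{ent}, we call it a {\it sheet solution}.

\begin{lemma}\label{l:weak}
Outside the closed set $\{y_n=h(z),\ a\ge0\}$, the pair $(\rho,\bfv)$ is single-valued, smooth, and given by \eqref{char} with $\rho>0$. It is a sheet solution if and only if, for all convex $S$,
\begin{equation}\label{sheet}
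\dv\bigl(m\,S(\bfv(z,u))\,\hat u\bigr)\ \le\ j^+S(\bfv^+)+j^-S(\bfv^-)\qquad\hbox{in }\mathcal D'(\RR).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} Let $\mathcal A_t$ be the compact set of labels $x$ absorbed at time $t$. Outside it, the Jacobian of $x\mapsto x+t\bfw(x)$ is positive. This follows near $x_0$ from the concavity of $Y_p$ in $p$, and elsewhere from (A1). The map is proper and has degree one. For a regular value $y\notin\Gamma^t$, the preimages in $\mathcal A_t$ contribute zero to the degree, because $Y^+=Y^-$. So on the complement of $\mathcal A_t$ the map is a local diffeomorphism taking almost every value exactly once. It is therefore injective there.

The image of this complement misses $\Gamma^t$, since the points just above $\Gamma^t$ are images of labels near $\partial\mathcal A_t$. It contains all other points, by properness and because $\partial\mathcal A_t$ is mapped into $\Gamma^t$.

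{\bf 2.} For the free motion of all particles, the left side of \eqref{ent} is zero. By \eqref{free} and Leibniz' rule, the absorbed particles contribute
\[
\int_\RR\int_{p^-}^{p^+}\dv\bigl(\varrho\,S(V,p)\,\varphi(z,Y)\,\hat V\bigr)\,dp\,dz=-\int_\RR\varphi(z,h)\sum_\pm j^\pm S(\bfv^\pm)\,dz .
\]
There is no term on $\Sigma$ because $p^+-p^-=O(\sqrt a)$. For our pair, the left side of \eqref{ent} thus equals
\[
\int_\RR\Bigl\{m\,S(\bfv(z,u))\,\hat u\cdot\nabla[\varphi(z,h)]+\varphi(z,h)\sum_\pm j^\pm S(\bfv^\pm)\Bigr\}\,dz .
\]
Cutting off $\varphi$ in $\{a<\ve\}$ changes this integral by $O(\sqrt\ve)$, and the equivalence follows.
\end{proof}

For affine $S$, \eqref{sheet} says that the symmetric $n\times n$ matrix $T=m\,\hat u\otimes\hat u$ satisfies
\begin{equation}\label{lin}
\dv T=F,\qquad T:D^2h=G .
\end{equation}
These are the Eulerian equations of a singular hypersurface. For fixed $h$ they are linear in $T$.

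\section{Structure of the hypersurface near the point of formation}

We solve \eqref{lin} up to flat errors, with an additional tangential stress. Let
\begin{equation}\label{ans}
T=m(\hat u\otimes\hat u+P),\qquad m=\bar m\mu,\qquad u=V_*+a\sigma,\qquad h=Y_*+a^2k .
\end{equation}
Here $P$ is a given symmetric $d\times d$ matrix, extended by a zero first row and column.

\begin{lemma}\label{l:formal}
Let $P$ be $a^{N+3}$ times a smooth matrix, where $N\ge0$ is an integer. There are smooth $\mu,\sigma,k$ near $z_0$ for which \eqref{lin} holds up to flat errors. They are unique up to flat functions, and $\mu=1$ on $\Sigma$. They differ by $O(a^{N+2})$ from the functions obtained for $P=0$.
\end{lemma}

\begin{proof}
The system \eqref{lin} reads
\begin{gather*}
\dv(m\hat u)=J,\qquad D^2h(\hat u,\hat u)+P:D^2h=G/m,\\
m\,\hat u\cdot\nabla u+\nabla'\!\cdot(mP)=\sum_\pm j^\pm(V^\pm-V_*)-Ja\sigma .
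\end{gather*}
Note that $\hat V_*\cdot\nabla(a^sg)=\beta a^{s-1}(\D+s)g$. By \eqref{flux}, the three equations become
\begin{equation}\label{fuchs}
\begin{aligned}
(\D+\tfrac12)\mu&=\tfrac12+O(a),\\
(\D+1)(\D+2)k+\mu^{-1}(\D+\tfrac74)k&=\bullet+\bullet\,\mu^{-1}+O(a),\\
(\D+1+\tfrac12\mu^{-1})\sigma&=\bullet+\mu^{-1}(\bullet\,\D k+\bullet\,k+\bullet)+O(a).
\end{aligned}
\end{equation}
Here $O(a)$ is $a$ times a smooth function of $z$ and of $a^{|\alpha|}\partial^\alpha(\mu,\sigma,k)$, $|\alpha|\le2$. The terms containing $P$ carry the factor $a^{N+2}$.

Take as coordinates $a$ and $d$ first integrals of $\hat V_*$, so that $\D=a\partial_a$, and expand in powers of $a$. The first equation gives $\mu_0=1$. At order $l$ we determine $\mu_l,k_l,\sigma_l$, in this order, from the coefficients already known. They appear with the nonzero factors
\[
l+\tfrac12,\qquad (l+1)(l+2)+l+\tfrac74=(l+\tfrac32)(l+\tfrac52),\qquad l+\tfrac32 .
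\]
Borel's lemma provides smooth functions with these coefficients.
\end{proof}

The exponents $-\frac12,-\frac32,-\frac52$ also occur in the Lagrangian analysis of \cite{CEH}. A superscript $0$ will refer to the case $P=0$. For $(h,u)$ as in \eqref{ans}, define a vector $b$ and a $d\times d$ matrix $B$ by
\begin{equation}\label{bB}
b=\bar u-u,\qquad B\xi=2D^2h\bigl(\hat u,(0,\xi)\bigr)\,\vartheta-(\xi\cdot\nabla')u .
\end{equation}
Both are smooth up to $\Sigma$, and $b=0$ on $\Sigma$. The vector $b$ is the tangential slip between the incoming gas and the hypersurface. Our last assumption is that, in some adapted coordinates,
\begin{itemize}
\item[\bf(A3)] (a) $h^0_{tt}(z_0)\ne0$ and $\rank D^2h^0(z_0)\ge3$;

(b) the vectors $(\hat u^0\cdot\nabla-B^0)^l\,b^0$, $l=1,\dots,d$, are linearly independent at $z_0$.
\end{itemize}
Part (a) says that the new hypersurface is accelerated and curved. Part (b) says that the slip turns through all tangential directions.

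\begin{theorem}\label{t:gen}
The data satisfying {\rm(A1)--(A3)} are open and dense in $\mathcal X$.
\end{theorem}

\begin{proof}
{\bf 1.} Lemmas \ref{l:flux} and \ref{l:formal} use only \eqref{free} and \eqref{jet}, as far as a neighborhood of $z_0$ is concerned. Each derivative of $h^0,u^0,b^0,B^0$ at $z_0$ is computed from a finite jet of $(Y,V,\varrho)(t_0,\cdot)$ at the origin. The computation uses sums, products, and powers of $\varrho$ and $-Y_{ppp}$. Let $\mathcal J$ be the set of jets, of sufficiently high order, satisfying \eqref{jet}. It is an open convex subset of a vector space. Condition (A3) is the nonvanishing of three real analytic functions on $\mathcal J$: the number $h^0_{tt}(z_0)$, the sum of the squared $3\times3$ minors of $D^2h^0(z_0)$, and the determinant of the vectors in (b).

{\bf 2.} None of these functions vanishes identically. Put $s=t-t_0$ and consider first
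\begin{equation}\label{ex1}
Y=sp-p^3,\qquad V=(p^2,p^4,\dots,p^{2d}),\qquad\varrho=1 .
\end{equation}
An exact solution is $h=0$, $m=2\sqrt s$, $u_i=s^i/(2i+1)$, with $p^\pm=\pm\sqrt s$. Here $B=0$ and $b_i=\frac{2i}{2i+1}s^i$, so (b) holds.

Next let $V=0$, and let $Y(t_0,\cdot)$ be $\gamma|y'|^2$ plus an odd function of $p$. Then $p_*=0$, $\beta=1$, and $\omega$ is even in $q$. The only $\bullet$ term in the second equation of \eqref{fuchs} comes from $\varrho^\pm=\varrho_*+\ve Q_0(\varrho_p)_*+O(\ve^2)$. At $z_0$ that equation gives $\frac{15}4k=\frac12Q_0^2\varrho_p/\varrho$, so
\begin{equation}\label{ex2}
D^2h^0(z_0)=\diag\Bigl(\frac{4Q_0^2\varrho_p}{15\varrho},\,2\gamma,\dots,2\gamma\Bigr).
\end{equation}
Thus (a) holds if $\gamma\varrho_p\neq0$.

{\bf 3.} It follows that (A3) holds on an open dense subset of $\mathcal J$. Given data satisfying (A1)--(A2), we can realize any small change of the jet within $\mathcal J$ by adding polynomials times a fixed cutoff. By \eqref{jet}, the origin remains a critical point of $\lambda$ with value $-1/t_0$. It is therefore still the point in (A1), and the coordinates remain adapted. With Lemma \ref{l:gen}, this proves density. Openness holds because adapted coordinates can locally be chosen to depend continuously on the data.
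\end{proof}

\section{Local construction of the singular hypersurface}

\begin{theorem}\label{t:main}
Let $n\ge3$, let $(\bar\rho,\bfw)\in\mathcal X$ satisfy {\rm(A1)--(A3)}, and let $N\ge4d$ be an integer. There is a smooth function $k_N=k^0+O(a^{N+2})$ with the following property. Whenever $k$ is smooth and $k-k_N$ is flat, there are $\delta>0$ and a sheet solution on $[0,t_0+\delta[$ with $h=Y_*+a^2k$ and
\begin{equation}\label{close}
|m/m^0-1|+|u-u^0|\ \le\ Ca^{N/2}\qquad\hbox{in }\RR .
\end{equation}
In particular, \eqref{SP} has an entropy solution which is $C^\infty$ outside the smooth discs $\Gamma^t$. Gas enters $\Gamma^t$ from both sides, and the mass on $\Gamma^t$ is comparable to $(t-t_0)^{n/2}$.
\end{theorem}

\begin{corollary}\label{c:non}
For every datum satisfying {\rm(A1)--(A3)}, analytic or not, there are uncountably many sheet solutions on a common time interval whose hypersurfaces meet only along their boundary.
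\end{corollary}

\begin{proof}
Take $k=k_N+s\,e^{-1/a}$ in $\{a>0\}$, with $s\in\R$. For some integer $l$, uncountably many $s$ allow $\delta\ge1/l$.
\end{proof}

We turn to the proof of the theorem. Reflecting $x_n$ if necessary, we assume $h^0_{tt}(z_0)>0$. For a density or a measure $f$ in the variable $u\in\R^d$, depending on $z$, write
\[
T[f]=\int\hat u\otimes\hat u\,f\,du,\qquad H(z,u)=D^2h(z)(\hat u,\hat u),
\]
so that $T[f]:D^2h=\int Hf\,du$. For the hypersurfaces in the theorem, $H\ge c>0$ near $(z_0,0)$ and $\rank D^2h\ge3$ near $z_0$. The rank condition enters through the next lemma, proved in the Appendix.

\begin{lemma}\label{l:lin}
Let $h$ be smooth on an open set $\Delta\subset\R^n$, with $\rank D^2h\ge3$.

{\rm(a)} Suppose $z_0\in\Delta$, and let $F',G'$ be smooth and vanish for $a\le0$. Near $z_0$ there is a smooth symmetric $T'$, vanishing for $a\le0$, with $\dv T'=F'$ and $T':D^2h=G'$.

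{\rm(b)} Let $\xi$ be a unit vector, and let $T_0\in C_c^\infty(\Delta)$ be symmetric, with $T_0\xi=0$ and $T_0:D^2h=0$. There are symmetric $T_1,T_2,T_3\in C_c^\infty(\Delta)$ such that, for all $\lambda>0$, the matrix
\[
T'=(T_0+\lambda^{-2}T_2)\cos(\lambda\xi\cdot z)+(\lambda^{-1}T_1+\lambda^{-3}T_3)\sin(\lambda\xi\cdot z)
\]
satisfies $\dv T'=0$ and $T':D^2h=0$.
\end{lemma}

\subsection{A kinetic form of the entropy inequalities}

For a smooth function $\phi(u)$, set $J_0=J-G/c^+=j^-(c^++c^-)/c^+$ and
\begin{align*}
\LL_f\phi&=\dv\int\phi\,\hat u\,f\,du-\frac1{c^+}\int H\,\bigl[\phi+D\phi\cdot(V^+-u)\bigr]f\,du,\\
\EE_f\phi&=J_0\,\phi(\bar u)-\LL_f\phi .
\end{align*}
We apply these formulas to densities $f$ with bounded support which depend smoothly on $z$ as distributions in $u$. Suppose that $\int Hf\,du=G$. Since $V^\pm=\bar u\pm c^\pm\vartheta$, an affine function $\phi=\ell\cdot\hat u$ gives
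\begin{equation}\label{aff}
\EE_f\phi=\ell\cdot(F-\dv T[f]).
\end{equation}

\begin{lemma}\label{l:kin}
Let $f\ge0$ and $\int Hf\,du=G$. If $\EE_f\phi\ge0$ for all smooth convex $\phi$, then for all smooth convex $S$,
\begin{equation}\label{kin}
\dv\int S(\bfv(z,u))\,\hat u\,f\,du\ \le\ j^+S(\bfv^+)+j^-S(\bfv^-).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$ and let $\phi(u)=S(\bfv(z,u))$, which is convex. The last component of $\bfv^+-\bfv(z,u)$ is $(V^+-u)\cdot\nabla'h+c^+$. At the point $z$, the left side of \eqref{kin} therefore equals
\[
\dv\int\phi\,\hat uf\,du+\int H\,\partial_nS\,f\,du=\LL_f\phi+\frac1{c^+}\int H\bigl[S(\bfv)+DS(\bfv)\cdot(\bfv^+-\bfv)\bigr]f\,du .
\]
This is at most $J_0\phi(\bar u)+(G/c^+)S(\bfv^+)$. Finally $\bfv(z,\bar u)=(c^-\bfv^++c^+\bfv^-)/(c^++c^-)$, so convexity gives \eqref{kin}.
\end{proof}

\subsection{A strict subsolution}

{\bf 1.} Define $P^0=a^{-4}\Theta$, where $\Theta$ solves the linear transport problem
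\[
\hat u^0\cdot\nabla\Theta-B^0\Theta-\Theta(B^0)^\top=a^{N+4}\,b^0\otimes b^0,\qquad\Theta=0\ \hbox{ on }\Sigma .
\]
Since $b^0=0$ on $\Sigma$, the matrix $P^0$ is $a^{N+3}$ times a smooth matrix. We claim that
\begin{equation}\label{gram}
P^0\ge c\,a^{N+2d+1}I\qquad\hbox{in }\RR .
\end{equation}
Along an integral curve of $\hat u^0$, let $s\asymp a$ be the time elapsed since $\Sigma$. Let $\Xi'=B^0\Xi$, $\Xi(0)=I$, and $\tilde b=\Xi^{-1}b^0$. Then
\[
\Theta=\Xi\Bigl(\int_0^sa^{N+4}\,\tilde b\otimes\tilde b\,ds'\Bigr)\Xi^\top,\qquad \tilde b^{(l)}(0)=(\hat u^0\cdot\nabla-B^0)^l\,b^0 .
\]
Let $\xi$ be a unit vector. By (A3)(b), $\xi\cdot\tilde b(s)$ equals, up to $O(s^{d+1})$, a polynomial of degree at most $d$ whose coefficient vector has norm at least $c$. By rescaling and the equivalence of norms on such polynomials, $\int_0^sa^{N+4}(\xi\cdot\tilde b)^2ds'\ge c\,s^{N+2d+5}$ for small $s$. This proves \eqref{gram}.

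{\bf 2.} Apply Lemma \ref{l:formal} with $P=P^0$, and call the resulting third function $k_N$. If we replace $k_N$ by $k$, the errors in \eqref{lin} remain flat. Extend them by zero to $\{a\le0\}$. Lemma \ref{l:lin}(a) removes them by a flat change of $T$. We write the exact solution as
\[
T=m_1(\hat u_1\otimes\hat u_1+P).
\]
Then $P-P^0$ is flat, $m_1/m^0=1+O(a^{N+2})$ and $u_1-u^0=O(a^{N+3})$. Define $b,B$ by \eqref{bB} using $(h,u_1)$. They differ from $b^0,B^0$ by $O(a^{N+2})$. With a dot denoting $\hat u_1\cdot\nabla$, we obtain
\begin{equation}\label{lyap}
\dot P-BP-PB^\top=a^N\,b\otimes b-4\frac{\dot a}aP+O(a^{2N+3}).
\end{equation}

{\bf 3.} Let $A=P^{1/2}$ and $\mathbb B=\{\alpha\in\R^d:\ |\alpha|^2<d+2\}$. Angle brackets denote the mean over $\mathbb B$, so that $\langle\alpha\otimes\alpha\rangle=I$. Set
\[
\Omega_z=u_1+A\,\mathbb B,\qquad \Omega=\{(z,u):\ z\in\RR,\ u\in\Omega_z\},\qquad f_0=\frac{m_1}{|\Omega_z|}\,\mathbf 1_\Omega .
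\]
Then $T[f_0]=T$. For a smooth convex $\phi$, put $\psi(\alpha)=\phi(u_1+A\alpha)$ and
\[
\NN_z\phi=\langle\alpha\cdot D\psi\rangle\ge0 .
\]
This quantity does not change when an affine function is added to $\phi$. If we normalize $\psi(0)=0$ and $D\psi(0)=0$, then for every $s<1$,
\begin{equation}\label{conv}
\la\psi+|D\psi|\ra\le C\NN_z\phi,\qquad \|\psi\|_{C^1(s\mathbb B)}\le C_s\,\NN_z\phi .
\end{equation}
Indeed $0\le\psi\le\alpha\cdot D\psi$, so the divergence theorem for $\alpha\psi$ gives $\int_{\partial\mathbb B}\psi\le C\NN_z\phi$. The variation of $\psi$ along a chord is at most the sum of its end values, which bounds $\langle|D\psi|\rangle$. The second inequality is the interior estimate for a nonnegative convex function in terms of its integral.

\begin{lemma}\label{l:sub}
For small $\delta$, one has $\EE_{f_0}\phi\ge\frac{m_1}{2a}\,\NN_z\phi$ in $\RR$ for every smooth convex $\phi$.
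\end{lemma}

\begin{proof}
Write $u=u_1+A\alpha$, regarded as a function of $(z,\alpha)$, and let $\kappa=\frac12a^NA^{-1}b$. Put $\eta=a^{N/2-d+1/2}$. From \eqref{gram} and $|\nabla A|\le C|A^{-1}||\nabla P|$ we get
\begin{equation}\label{small}
|\kappa|+|\nabla A|+|A|/a\le C\eta,\qquad |A^{-1}||A|\,\eta\le Ca^{N/2-2d+3/2}\le C .
\end{equation}
The weight $J/m_1+\kappa\cdot\alpha-H/c^+$ has mean $J_0/m_1$. It is positive, because $J/m_1=\beta/(2a)+O(1)$ while $H/c^+=O(a^{-1/2})$. Average the inequality $\phi(\bar u)\ge\phi(u)+D\phi(u)\cdot(\bar u-u)$ with this weight. This gives
\begin{equation}\label{low}
m_1^{-1}\EE_{f_0}\phi\ \ge\ \la\gamma\,\phi(u)+X\cdot D\phi(u)\ra,
\end{equation}
where, using $\dv(m_1\hat u_1)=J$,
\[
\gamma=\kappa\cdot\alpha-\frac{\nabla'\!\cdot(m_1A\alpha)}{m_1},\qquad X=\Bigl(\frac J{m_1}+\kappa\cdot\alpha\Bigr)(b-A\alpha)+H\vartheta-\hat u\cdot\nabla u .
\]
For affine $\phi$, \eqref{low} is an equality, and both sides vanish by \eqref{aff}. We may therefore normalize $\psi$ as in \eqref{conv}.

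Split $X=X_0+X_1\alpha+X_2(\alpha)$ according to the degree in $\alpha$. Then
\[
X_1=b\otimes\kappa-\frac J{m_1}A+BA-\dot A,\qquad X_2=O(|A|\eta),\qquad\gamma=O(\eta).
\]
Linear functions $\phi$ give $X_0=-\langle\gamma A\alpha+X_2\rangle=O(|A|\eta)$. By \eqref{conv} and \eqref{small}, the terms $\gamma,X_0,X_2$ contribute $O(1)\NN_z\phi$ to \eqref{low}.

The remaining term is $\langle M\alpha\cdot D\psi\rangle$, with $M=A^{-1}X_1$. By \eqref{lyap} and \eqref{gram},
\begin{align*}
M+M^\top&=A^{-1}\Bigl[a^Nb\otimes b-\frac{2J}{m_1}P+BP+PB^\top-\dot P\Bigr]A^{-1}\\
&=\frac{3\beta}a\,I+O(1)\ \ge\ \frac2a\,I .
\end{align*}
Integration by parts gives $\langle M\alpha\cdot D\psi\rangle=\frac12\la(d+2-|\alpha|^2)\,M:D^2\psi\ra$. The same formula with $M=I$ gives $\NN_z\phi$. Since $D^2\psi\ge0$, the remaining term is at least $\NN_z\phi/a$, and the lemma follows.
\end{proof}

\subsection{Removing the velocity dispersion}

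We measure the dispersion of $f\ge0$ by
\[
\VV(f)=\iiint|u-u'|^2\,(Hf)(z,u)\,(Hf)(z,u')\,du\,du'\,dz .
\]
The next lemma is local and applies to a general function $h$. For a finite signed measure $\nu$ on a bounded set $K\subset\R^d$, let $|\nu|_*=\sup\{\int\phi\,d\nu:\ \sup_K|\phi|+{\rm Lip}_K\phi\le1\}$.

\begin{lemma}\label{l:mix}
Let $\Delta\subset\R^n$ and $K\subset\R^d$ be bounded open sets, with $K$ convex. Let $h,f$ be smooth near $\overline\Delta$ and $\overline\Delta\times\overline K$, with $\rank D^2h\ge3$, $H>0$ and $f>0$ there. Then there is a sequence of functions $g\in C_c^\infty(\Delta\times K)$ satisfying $f+g>0$ and
\begin{equation}\label{con}
\dv T[g]=0,\qquad \int Hg\,du=0,
\end{equation}
along which $g\rightharpoonup0$ as measures, $\sup_z|\hat u\cdot\nabla g|_*\to0$, and $\VV(f+g)\to0$. Here $\VV$ is computed on $\Delta\times K$.
\end{lemma}

\begin{proof}
{\bf 1.} Fix a linear map $E$ from symmetric matrices to $C_c^\infty(K)$ with $T[EZ]=Z$. It exists because the monomials of degree at most two are linearly independent on $K$.

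Suppose that the hyperplane $\{\xi\cdot\hat u=0\}$ meets $K$. Let $\nu$ be a measure and $Z$ a symmetric matrix with $\int\hat u\,d\nu=Z\xi$. We claim that
\begin{equation}\label{hb}
\inf\bigl\{|(\xi\cdot\hat u)\psi-\nu|_*:\ \psi\in C_c^\infty(K),\ T[\psi]=Z\bigr\}=0 .
\end{equation}
A continuous linear functional on pairs $(\nu,Z)$ has the form $\int\phi\,d\nu+Z':Z$ with $\phi$ Lipschitz. To see this, evaluate it on Dirac masses, whose span is dense. If it annihilates all pairs $((\xi\cdot\hat u)\psi,T[\psi])$, then $(\xi\cdot\hat u)\phi+Z'(\hat u,\hat u)=0$ on $K$. The polynomial $Z'(\hat u,\hat u)$ vanishes on the hyperplane, so it equals $(\xi\cdot\hat u)(\ell\cdot\hat u)$ for some $\ell$, and $\phi=-\ell\cdot\hat u$. The functional thus annihilates the given pair. The Hahn--Banach theorem, followed by a small correction with $E$, proves \eqref{hb}.

{\bf 2.} Fix $\ve>0$ and a weakly open neighborhood $\mathcal W$ of the zero measure. Choose $\chi\in C_c^\infty(\Delta\times K)$ with $0\le\chi<1$ and $\iint(1-\chi)f<\ve$. Given finitely many distinct points $v_i\in K$, write $H_i=H(\cdot,v_i)$. Let $\mathcal Y$ be the set of measures
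\[
g=\sum_i\frac{\theta_i(z)}{H_i(z)}\,\delta_{v_i}-\chi f+e,\qquad 0\le\theta_i\in C_c^\infty(\Delta),\quad e\in C_c^\infty(\Delta\times K),
\]
which satisfy \eqref{con} and
\begin{equation}\label{strict}
\max|e|<\min(1-\chi)f,\qquad \sup_z|\hat u\cdot\nabla g|_*<\ve,\qquad g\in\mathcal W .
\end{equation}
The points can be chosen so that $\mathcal Y\ne\emptyset$. Partition $K$ into small sets $K_i\ni v_i$, and put
\[
g'=\sum_i\Bigl(\int_{K_i}\chi f\,du\Bigr)\delta_{v_i}-\chi f,\qquad g=g'-E\,T[g'].
\]
Then $T[g]=0$, and \eqref{strict} holds if the partition is fine enough. We now fix these points. By \eqref{con}, every $g\in\mathcal Y$ has $\sum_i\theta_i\le C_0:=\sup_z\int Hf\,du$.

{\bf 3.} We claim that $\VV_0(g)=\sum_{i,l}|v_i-v_l|^2\int\theta_i\theta_l\,dz$ has infimum zero on $\mathcal Y$. Given $g\in\mathcal Y$, choose a pair $(i,l)$ giving the largest term. Since $n\ge3$, there is a unit vector $\xi$ orthogonal to $\hat v_i$ and $\hat v_l$. Put
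\[
\theta=\frac{\theta_i\theta_l}{C_0}\le\min\{\theta_i,\theta_l\},\qquad g_0=\frac\theta{H_i}\delta_{v_i}-\frac\theta{H_l}\delta_{v_l},\qquad T_0=T[g_0].
\]
Lemma \ref{l:lin}(b) provides $T_1,T_2,T_3$. The terms of order $\lambda^0$ in $\dv T'=0$ give $\dv T_0+T_1\xi=0$. Hence, at each $z$, the pair $(-\hat u\cdot\nabla g_0,T_1)$ satisfies the hypothesis of \eqref{hb}. These pairs span a finite-dimensional space. Applying \eqref{hb} to a basis, we find $g_1\in C_c^\infty(\Delta\times K)$ with $T[g_1]=T_1$ such that
\[
\ve_1=\sup_z|(\xi\cdot\hat u)g_1+\hat u\cdot\nabla g_0|_*
\]
is as small as we wish. The measure
\[
g^\lambda=(g_0+\lambda^{-2}ET_2)\cos(\lambda\xi\cdot z)+(\lambda^{-1}g_1+\lambda^{-3}ET_3)\sin(\lambda\xi\cdot z)
\]
satisfies \eqref{con}. Since $(\xi\cdot\hat u)g_0=0$, we have $|\hat u\cdot\nabla g^\lambda|_*\le\ve_1+O(1/\lambda)$. Moreover $g^\lambda\rightharpoonup0$, and its smooth part is $O(1/\lambda)$ uniformly. Choosing first $\ve_1$ small and then $\lambda$ large, we get $g+g^\lambda\in\mathcal Y$. Also
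\[
\lim_{\lambda\to\infty}\VV_0(g+g^\lambda)=\VV_0(g)-|v_i-v_l|^2\int\theta^2dz\ \le\ \VV_0(g)-c\,\VV_0(g)^2,
\]
with $c>0$ independent of $g$. This proves the claim.

{\bf 4.} Take $g\in\mathcal Y$ with $\VV_0(g)<\ve$. Replace each $\delta_{v_i}$ by a smooth probability density concentrated near $v_i$, and restore $T[g]$ by a correction with $E$. If these densities are concentrated enough, \eqref{strict} persists. The part $(1-\chi)f+e$ of $f+g$ is positive and has mass below $2\ve$. Hence $f+g>0$ and $\VV(f+g)\le C\ve$. Since $\ve$ and $\mathcal W$ were arbitrary, and the total variation of $g$ is bounded by \eqref{con}, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

{\bf 1.} Let $\FF$ be the set of densities $f\in f_0+C_c^\infty(\Omega)$ such that $f>0$ on $\Omega$, $\int Hf\,du=G$, and
\begin{equation}\label{FF}
\EE_f\phi\ge\theta(z)\,\NN_z\phi\qquad\hbox{for all smooth convex }\phi .
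\end{equation}
Here $\theta$ is a positive continuous function on $\RR$, which may depend on $f$. By Lemma \ref{l:sub}, $f_0\in\FF$. The weak closure $\overline\FF$ in the space of measures on $\overline\Omega$ is compact and metrizable. For $f\in\overline\FF$ the $z$-marginal of $Hf$ is $G\,dz$. By Lemma \ref{l:kin} and linearity, \eqref{kin} holds in distributions. Moreover
\[
\VV(f)=2\int_\RR\Bigl\{G\int|u|^2Hf\,du-\Bigl|\int uHf\,du\Bigr|^2\Bigr\}dz
\]
is upper semicontinuous on $\overline\FF$. We will show that each open set $\{\VV<1/l\}$ is dense.

{\bf 2.} We first straighten the operator $\LL$ locally. Let $\Lambda=\hat V^+/c^+$. For $W=(W_0,W')$ with $W_0>0$, put $\Phi(W)=W_0\,\phi(W'/W_0)$. Then
\[
\LL_g\phi=\dv\int\Phi(\hat u)\,\hat u\,g\,du-\int H\,D\Phi(\hat u)\cdot\Lambda\,g\,du .
\]
Consider a small cube of side $r$ and center $z_1$, inside a fixed compact subset of $\RR$. Let $\Lambda_1=\Lambda(z_1)$, and let $\tilde h$ be $h$ minus its affine Taylor polynomial at $z_1$. Use the coordinates $\tilde z=z-\tilde h\Lambda_1$, and denote derivatives in $\tilde z$ by a tilde. Define a new velocity variable $v$ and a transformed density $\tilde g$ by
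\[
W=\frac{\partial z}{\partial\tilde z}\hat v=\hat v+(\hat v\cdot\tilde\nabla\tilde h)\Lambda_1,\qquad \hat u=\frac W{W_0},\qquad \iota=\det\frac{\partial z}{\partial\tilde z},\qquad \iota\,g\,du=W_0^2\,\tilde g\,dv .
\]
We have $\iota=(1-\Lambda_1\cdot\nabla\tilde h)^{-1}=1+O(r)$, and the map $v\mapsto u$ is $O(r)$-close to the identity in $C^1$ on bounded sets. The chain rule gives $\tilde H:=\tilde D^2\tilde h(\hat v,\hat v)=\iota\,D^2h(W,W)$. So the rank of the Hessian is preserved, and $\tilde H\tilde g\,dv=\iota^2Hg\,du$. From Piola's identity and $\hat v\cdot\tilde\nabla W=\tilde H\Lambda_1$ we obtain
\begin{equation}\label{piola}
\LL_g\phi=\frac1\iota\int\Phi(W)\,\hat v\cdot\tilde\nabla\tilde g\,dv+\int H\,D\Phi(\hat u)\cdot(\iota\Lambda_1-\Lambda)\,g\,du .
\end{equation}
If $\tilde g$ satisfies \eqref{con} in the new variables, then $\int Hg\,du=0$, and both terms in \eqref{piola} vanish for affine $\phi$.

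{\bf 3.} Let $f\in\FF$ and $\ve>0$. Write $\Omega^s_z=u_1+sA\mathbb B$. Choose a compact set $\mathcal K\subset\RR$ and $s<s'<s''<1$ such that $f$ has mass below $\ve$ outside $\{z\in\mathcal K,\ u\in\Omega_z^s\}$. Cover $\mathcal K$ by grid cubes of side $r$, contained in a fixed compact set $\mathcal K'\subset\RR$. In the cube with center $z_1$ take $K=\Omega^{s'}_{z_1}$. For small $r$, the image of $K$ under $v\mapsto u$ contains $\Omega_z^s$ and is contained in $\Omega_z^{s''}$.

Apply Lemma \ref{l:mix} to $\tilde h,\tilde f$ in each cube, transform back, and add. This gives a sequence $g_j\in C_c^\infty(\Omega)$ with
\[
f+g_j>0,\qquad \int Hg_j\,du=0,\qquad g_j\rightharpoonup0,\qquad \limsup_j\VV(f+g_j)\le C\ve,
\]
where $C$ is independent of $\ve$. In \eqref{piola} we may normalize $\phi$ as in \eqref{conv}. Since $\iota\Lambda_1-\Lambda=O(r)$ and $\int H|g_j|\,du\le2G$, we find
\[
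|\LL_{g_j}\phi|\le\bigl(C'r+o(1)\bigr)\NN_z\phi\qquad\hbox{as }j\to\infty,
\]
uniformly in $z\in\mathcal K'$ and in convex $\phi$, with $C'$ independent of $r$. Choose $r$ so that $C'r<\frac14\min_{\mathcal K'}\theta$. For large $j$, the density $f+g_j$ then satisfies \eqref{FF} with $\theta/2$, and so belongs to $\FF$. This proves the density claim.

{\bf 4.} By Baire's theorem, some $f\in\overline\FF$ has $\VV(f)=0$. Thus $f=m(z)\,\delta_{u(z)}$, with Borel functions $u(z)\in\overline{\Omega_z}$ and $m=G/H(z,u(z))$. Now \eqref{kin} is exactly \eqref{sheet}. Since $G=m_1\langle H\rangle$ and $|A|\le Ca^{N/2}$, the estimate \eqref{close} holds. Lemma \ref{l:weak} yields the sheet solution. Finally $m\asymp\sqrt{t-\tau(y')}$, so the mass on $\Gamma^t$ is comparable to $(t-t_0)^{(d+1)/2}$. \qed

\section{Nongeneric data without a smooth singular hypersurface}

\begin{theorem}\label{t:no}
For every $n\ge3$ there are data in $\mathcal X$ satisfying {\rm(A1)}, {\rm(A2)} and {\rm(A3)(a)} which admit no sheet solution on any interval $[0,t_0+\delta[$, $\delta>0$.
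\end{theorem}

\begin{proof}
{\bf 1.} {\it The data.} Write $y'=(y_1,y'')$. The data $\bar\rho=1$, $\bfw=(0,\dots,0,-x_ne^{-|x|^2})$ satisfy (A1)--(A2). For them $V=0$, and $Y$ is odd and $\varrho$ even in $p$. Near the origin add $\gamma|y'|^2$ to $Y(t_0,\cdot)$ and $\gamma p$ to $\varrho(t_0,\cdot)$, with $\gamma>0$ small. By \eqref{ex2}, $D^2h^0(z_0)$ is positive definite.

Perturb again, keeping $V_2=\dots=V_d=0$ and keeping all functions even in $y''$, so that $\partial_tu^0(z_0)\ne0$. This is possible by the argument of Theorem \ref{t:gen}. Indeed, in example \eqref{ex1} with $V=(p^2,0,\dots,0)$, the first component of this vector is $1/3$.

Finally add to $\varrho(t_0,\cdot)$ the smooth function
\[
\sum_{j\ge j_0}\exp(-r_j^{-1/3})\ \psi\Bigl(\frac{y'-y_j'}{r_j},\frac{p-p_j}{r_j}\Bigr),\qquad y_j'=(0,2^{-j},0,\dots,0),\quad r_j=2^{-j-3}.
\]
Here $\psi\ge0$ is supported in the unit ball and equals $1$ on the ball of radius $1/2$. The sequence $p_j$ takes each value $1/l$, $l\ge l_0$, infinitely often, and $j_0,l_0$ are large. The jets at the origin are unchanged. Each slice $y''={\rm const}$ meets at most one bump, and none if $y_2<0$. Suppose now that a sheet solution $(k,m,u)$ exists.

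{\bf 2.} {\it The solution is smooth on slices.} Integrate \eqref{sheet} up to time $t$, with $S\ge0$ vanishing at all incoming velocities up to that time. This shows that $u$ lies, $m$-almost everywhere, in the closed convex hull of the earlier values of $V^\pm$. So $u$ has only a first component, and $u\to0$ as $t\to t_0$. Conservation of mass gives
\begin{equation}\label{mass}
\int m\,dy_1=\int\!\!\int_{p^-}^{p^+}\varrho\,dp\,dy_1\qquad\hbox{for almost every }(t,y'').
\end{equation}
The inner integral on the right is $\bar m(1+o(1))$. Integrating $mH=G$ in $y'$ and letting $t\to t_0$, we obtain the second equation of \eqref{fuchs} at $z_0$, with $\mu=1$. Hence $k(z_0)=k^0(z_0)$, and $D^2h$ is positive definite near $z_0$.

On almost every slice, \eqref{lin} holds for a symmetric $2\times2$ matrix $T$ in the variables $(t,y_1)$. This system is elliptic, because $Z\mapsto(Z\xi,Z:D^2h)$ is invertible on symmetric $2\times2$ matrices for $\xi\ne0$. Taking $\xi=\nabla a$, we can solve it order by order in $a$. We get $T^\flat$, equal to $\sqrt a$ times a smooth matrix, which solves it up to flat errors. The difference $T-T^\flat$ is $O(\sqrt a)$. Extended by zero across $\Sigma$, it solves an elliptic system with smooth right side. It is therefore smooth and flat. After decreasing $\delta$, the bounds are uniform in the slice.

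Thus $\Theta=T/\sqrt a$ is smooth and has rank at most one. On $\Sigma$ it satisfies $\Theta\nabla a=2\varrho_*Q_0\beta\hat V_*$, so $\Theta=2\varrho_*Q_0\hat V_*\otimes\hat V_*$ there. On each such slice the solution therefore has the form \eqref{ans}, with $P=0$ and with uniformly smooth $\mu,\sigma,k$.

{\bf 3.} {\it Comparison of two slices.} Fix $l$ so large that the particle with $(y',p)=(0,1/l)$ at time $t_0$ is absorbed before $t_0+\delta/2$. Take a large $j$ with $p_j=1/l$, and write $r=r_j$. Choose $y''$ within $r/4$ of the center of the $j$-th bump, such that Step 2 applies to both slices $-y''$ and $y''$. Their data differ only by the bump. Since $j^+>0$, the bump is absorbed transversally. It affects the equations only on a set of diameter $O(r)$, at a distance from $\Sigma$ bounded below independently of $j$.

Write $y=y_1$, and let $[\,\cdot\,]$ denote the solution on the slice $y''$ minus that on the slice $-y''$. By the uniqueness in Lemma \ref{l:formal}, these differences are flat. For the solution on the slice $-y''$, put $X=\partial_t+u\partial_y$. Its equations are
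\[
X\log m+u_y=\frac Jm,\qquad Xu=R:=\frac1m\sum_\pm j^\pm(V^\pm-u),\qquad D^2h(\hat u,\hat u)=\frac Gm .
\]
Set $Z=([u],X[h])$ and $W=([\log m],[h]_y)$. Away from the bump, by \eqref{flux}, the differences of $R$, $G/m$ and $aJ/m$ are combinations with smooth coefficients of $[\mu],[\sigma],[k],\D[k],a^2\nabla[k]$. They are therefore such combinations of $W$, $Z/a$ and $[h]/a^2$. Note also that $D^2[h](\hat u,\hat u)=X^2[h]-R[h]_y$. Subtracting the equations gives
\begin{equation}\label{ZW}
\begin{aligned}
XZ&=M_1W+a^{-1}M_2Z+a^{-2}M_3[h],\\
XW&=\diag(-1,1)Z_y+a^{-1}M_4W+a^{-2}M_5Z+a^{-3}M_6[h],
\end{aligned}
\end{equation}
with uniformly smooth $M_i$.

On $\Sigma$ the matrix $M_1$ is given by linearization. To compute it, write $c^\pm=\pm(p^\pm-Xh-(V^\pm-u)h_y)$ and $j^\pm=\rho^\pm c^\pm$, where $\rho^\pm=-\varrho^\pm/Y_p^\pm$. With $h,Xh,u,m$ fixed,
\[
\frac{\partial G}{\partial h_y}=-2mR,\qquad \frac{\partial R}{\partial h_y}=-\frac{\rho^+(V^+-u)^2-\rho^-(V^--u)^2}m .
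\]
The last expression is $O(|(V_p)_*|+a)$, so it vanishes at $z_0$. For small $\delta$, the matrix $M_1$ is thus close to the value at $z_0$ of
\[
-\begin{pmatrix}R&0\\ G/m&R\end{pmatrix},\qquad\hbox{where }R(z_0)=\partial_tu^0(z_0)\ne0 .
\]
Hence $M_1$ is invertible, and $M_1\diag(-1,1)$ has real eigenvalues near $\pm R(z_0)$. (The smallness of $\delta$ needed here and in Step 4 does not depend on $l$ or $j$.)

Use coordinates $(s,\zeta)$ with $X=\partial_s$, where $s=0$ and $\zeta=y$ on $\Sigma$. Eliminate $W$ from \eqref{ZW}, and let $Z_1,Z_2$ be the components of $Z$ in a smooth eigenbasis. Away from the bump we obtain
\begin{equation}\label{heat}
|\partial_s^2Z_i-c_i\partial_\zeta Z_i|\le C\Bigl(\frac{|Z_s|}s+\frac{|Z|}{s^2}+\frac{|[h]|}{s^3}\Bigr),\qquad |\partial_s[h]|\le|Z|,
\end{equation}
with $c_1,c_2$ smooth and bounded away from zero.

{\bf 4.} {\it Unique continuation.} Let $\varphi$ be flat at $s=0$, with compact support in which $s$ is small. For $\lambda\ge2$ we claim the $L^2$ estimate
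\begin{equation}\label{carl}
\lambda^{3/2}\|s^{-\lambda-2}\varphi\|+\lambda^{1/2}\|s^{-\lambda-1}\varphi_s\|\le C\|s^{-\lambda}(\varphi_{ss}-c_i\varphi_\zeta)\| .
\end{equation}
With $v=s^{-\lambda}\varphi$, the function on the right is $I_1+I_2$, where $I_1=v_{ss}+\lambda(\lambda-1)s^{-2}v$ and $I_2=2\lambda s^{-1}v_s-c_iv_\zeta$. Integration by parts gives
\[
\iint\frac{I_1I_2}{|c_i|}=-\lambda\iint\Bigl\{\partial_s\Bigl(\frac1{s|c_i|}\Bigr)v_s^2+\lambda(\lambda-1)\,\partial_s\Bigl(\frac1{s^3|c_i|}\Bigr)v^2\Bigr\},
\]
which implies \eqref{carl}.

Consider a rectangle $[0,s_1]\times[\zeta_1,\zeta_2]$ that avoids the bump. Apply \eqref{carl} to $\theta(s)\chi(\zeta)Z_i$, where $\theta$ is a cutoff supported in $[0,s_1[$ and equal to $1$ on $[0,s_2]$. Following a device from \cite{EV}, take $\chi=\exp(-\ell^{-3})$ with $\ell=(\zeta-\zeta_1)(\zeta_2-\zeta)$. Then $|\chi'|\le C\ell^{-4}\chi$. Where $\ell^{-4}\le\lambda^{4/3}s^{-2}$, the term containing $\chi'$ is absorbed by the left side for large $\lambda$. Elsewhere $\chi^{1/2}\le\exp(-\frac12\lambda s^{-3/2})\le s^\lambda$, so $s^{-\lambda}|\chi'|\le C$. The right side of \eqref{heat} is absorbed up to an error $Cs_2^{-\lambda}$, using Hardy's inequality for $[h]$. We get $\|s^{-\lambda}\theta\chi Z\|\le Cs_2^{-\lambda}$. Letting $\lambda\to\infty$ and then $s_2\to s_1$, we find that $Z$, $[h]$ and $W$ vanish in the rectangle. The two solutions therefore coincide outside a strip $|\zeta-\zeta_0|\le Cr$.

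{\bf 5.} {\it The contradiction.} Work on an interval of values of $s$, independent of $j$, after the bump has been absorbed. By \eqref{ZW}, $|[h]_\zeta|\le C(|Z_s|+|Z|+|[h]|)$ there. Poincar\'e's inequality in the strip gives $\|[h]\|\le Cr(\|Z_s\|+\|Z\|)$ in $L^2(d\zeta)$. Define
\[
E(s)=\sum_{i=1,2}\int\exp\Bigl(-{\rm sign}(c_i)\frac{\zeta-\zeta_0}r\Bigr)Z_i^2\,d\zeta .
\]
The weights are bounded above and below on the strip. Using \eqref{heat} and integrating by parts in $\zeta$, we get $E''\ge(c/r)E$ for small $r$. Since $E$ is bounded, $E\le Ce^{-c'/\sqrt r}$ on the middle third of the interval. By interpolation with the uniform bounds, and by \eqref{ZW},
\[
|[m]|+|[h]|\le Ce^{-c''/\sqrt r}
\]
on a whole line $t=t_1$, at a time when the bump has been absorbed. Now subtract the two identities \eqref{mass} at this time. The mass of the bump in the slice must be $O(e^{-c''/\sqrt r})$. But it is at least $c\,r^2\exp(-r^{-1/3})$. This is impossible for large $j$.
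\end{proof}

\appendix
\section{Proof of Lemma \ref{l:lin}}

{\bf 1.} Consider tensors $\Psi^{ik,jl}$ which are antisymmetric in $(i,k)$ and in $(j,l)$, and symmetric under exchange of the two pairs. Summing over repeated indices, define symmetric matrices
\[
(\mathcal D\Psi)^{ij}=\partial_k\partial_l\Psi^{ik,jl},\qquad(\mathcal C\Psi)^{kl}=\Psi^{ik,jl}\,\partial_i\partial_jh .
\]
By antisymmetry,
\begin{equation}\label{pot}
\dv\mathcal D\Psi=0,\qquad \mathcal D\Psi:D^2h=\dv\dv\,\mathcal C\Psi,
\end{equation}
since all terms with third or fourth derivatives of $h$ cancel. For symmetric matrices $X,Z$ put
\[
(X\wedge Z)^{ik,jl}=X^{ij}Z^{kl}+X^{kl}Z^{ij}-X^{il}Z^{kj}-X^{kj}Z^{il}.
\]

At every point the map $\mathcal C$ is onto. This is the linear algebra behind the Beez--Killing rigidity theorem \cite[Chapter 12]{Sp}, and we include the argument. In an orthonormal basis let $D^2h=\diag(\eta_1,\dots,\eta_n)$ with $\eta_1\eta_2\eta_3\ne0$, and let $E_{ij}=\frac12(e_i\otimes e_j+e_j\otimes e_i)$. For $l\notin\{i,j\}$, with no summation,
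\[
\mathcal C(E_{ll}\wedge E_{ij})=\eta_lE_{ij}+\delta_{ij}\eta_iE_{ll}.
\]
Choosing $l\le3$, we obtain all $E_{ij}$ with $i\ne j$. The three matrices $\eta_lE_{ii}+\eta_iE_{ll}$, $i<l\le3$, span the same space as $E_{11},E_{22},E_{33}$, since their determinant in this basis is $\pm2\eta_1\eta_2\eta_3$. The other $E_{ii}$ follow by taking $l=1$. Thus $\mathcal C^\dagger=\mathcal C^*(\mathcal C\mathcal C^*)^{-1}$ is a right inverse of $\mathcal C$, smooth in $z$.

{\bf 2.} We prove (a). Let $\partial_t^{-1}$ denote integration in $t$ starting from $\Sigma$. It preserves the class of smooth functions vanishing for $a\le0$. With the index $0$ referring to $t$, and $i,j\ge1$, set
\[
Z^{ij}=0,\qquad Z^{0i}=Z^{i0}=\partial_t^{-1}F'_i,\qquad Z^{00}=\partial_t^{-1}(F'_0-\partial_iZ^{0i}).
\]
Then $\dv Z=F'$. By \eqref{pot}, a solution is
\[
T'=Z+\mathcal D\,\mathcal C^\dagger\bigl(\partial_t^{-2}(G'-Z:D^2h)\ e_0\otimes e_0\bigr).
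\]

{\bf 3.} We prove (b). Let $\Psi_0=T_0\wedge(\xi\otimes\xi)$ and $Z_0=\mathcal C\Psi_0$. Then $\Psi_0^{ik,jl}\xi_k\xi_l=T_0^{ij}$, and so $Z_0(\xi,\xi)=T_0:D^2h=0$. The matrix $M=Z_0+\xi\otimes Z_0\xi-Z_0\xi\otimes\xi$ satisfies $M\xi=0$ and has symmetric part $Z_0$. The matrix field
\[
\lambda^{-1}\partial_i\bigl[(M^{kl}\xi_i-M^{ki}\xi_l)\sin(\lambda\xi\cdot z)\bigr]
\]
is divergence free in the index $l$. Its symmetric part thus has zero double divergence. This symmetric part has the form $Z_0\cos(\lambda\xi\cdot z)+\lambda^{-1}Z_1\sin(\lambda\xi\cdot z)$, with $Z_1\in C_c^\infty(\Delta)$. By \eqref{pot},
\[
T'=-\lambda^{-2}\,\mathcal D\bigl(\Psi_0\cos(\lambda\xi\cdot z)+\lambda^{-1}\mathcal C^\dagger Z_1\sin(\lambda\xi\cdot z)\bigr)
\]
solves the homogeneous system. Carrying out the derivatives gives the stated form. \qed

\end{document}
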